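\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\epsi}{\varepsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\Hm}{H_{\rm mol}}
\newcommand{\He}{H_{\rm el}}
\newcommand{\Je}{J_{\rm el}}
\newcommand{\Rel}{R^{\rm el}}
\newcommand{\Vn}{V_{\rm nn}}
\newcommand{\Em}{E_{\min}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pp}{{\bf p}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
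\newtheorem{corollary}{Corollary}

\title{Radiative decay of molecules with moving nuclei:\\ from the golden rule to the lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
We study an electronically excited molecule with dynamical nuclei in the Pauli-Fierz model. Teufel and Wachsmuth computed its decay probability when the fine structure constant $\alpha$ and the mass ratio $\epsi^2$ satisfy $\alpha=\epsi^\beta$ with $\frac56<\beta\le\frac43$. We prove their formula in the optimal range $\beta>\frac13$. For every $\beta>0$ we also approximate the state of molecule and field in norm up to any fixed multiple of the lifetime, and for $\beta\le\frac13$ we identify the populations of the levels with those of a classical hopping process. The nuclei may be point charges, and a spectral gap is needed only in the energetically accessible region.
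\end{abstract}

\tableofcontents

\section{Introduction}

An electronically excited molecule gives off its energy as light while its nuclei vibrate, rotate or fly apart. Three time scales are involved. In atomic units the electrons move in times of order one and the nuclei in times of order $\epsi^{-1}$, where $\epsi^2$ is the ratio of electronic to nuclear mass. The radiative lifetime is of order $\alpha^{-3}$, with $\alpha$ the fine structure constant. As the electronic wave functions follow the nuclei, the decay rate is a function of the nuclear configuration.

Teufel and Wachsmuth \cite{TW} derived this function from the Pauli-Fierz Hamiltonian. They proved a golden rule for times of order $\epsi^{-1}$ under the condition $\alpha=\epsi^\beta$ with $\frac56<\beta\le\frac43$, which excludes nuclei of more than about $72$ proton masses. They observed that the lifetime exceeds the nuclear time scale as soon as $\beta>\frac13$, and they left open what should replace the exponential decay law for a moving molecule. Here we prove their formula for all $\beta>\frac13$, show that it fails for $\beta\le\frac13$, and determine the decay law on the scale of the lifetime for every $\beta>0$.

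We use the model and the units of \cite{TW}, but do not rescale time. Let $x\in\R^{3l}$ be the nuclear configuration, $y_\mu\in\R^3$ the positions of the spinless electrons, and let $z_\nu$ run through the positions of all particles. We put $p_\nu=-\I\nabla_{z_\nu}$ and $q_\nu=2\sqrt\pi$ for an electron, and $p_\nu=-\I\epsi\nabla_{z_\nu}$ and $|q_\nu|=2\sqrt\pi\,\epsi Z_\nu$ for a nucleus of charge $Z_\nu$. With $g:=\alpha^{3/2}$ the Hamiltonian is
\[
H=\sum_\nu :\!\big(p_\nu-gq_\nu(A_\nu^++A_\nu^-)\big)^2\!:\;+\,V_{\rm ee}+V_{\rm en}+\Vn+\Hf .
\]
It acts on $\Hi=L^2(\R^{3l})\otimes\Hi_{\rm el}\otimes\mathcal F$, where $\Hi_{\rm el}$ is the space of antisymmetric electronic wave functions and $\mathcal F$ is the photon Fock space with vacuum $\Omega$ and free energy $\Hf$. The potentials are Coulomb potentials. The nuclei are either point charges or, as in \cite{TW}, smeared with a nonnegative density in $C_0^\infty$. The field operators are
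\[
A_\nu^-=(A_\nu^+)^*=\int_\Lambda G(k)\,\E^{\I\alpha k\cdot z_\nu}a(k)\,\D k,\qquad G(k)=\frac{e(k)}{(2\pi)^{3/2}\sqrt{2|k|}} .
\]
Integrals over $k$ include the sum over the two real polarization vectors $e(k)\perp k$, and $\int_\Lambda$ extends over $|k|\le\Lambda$ for a fixed ultraviolet cutoff $\Lambda$. We write
\[
\He(x)=\sum_\mu p_\mu^2+V_{\rm ee}+V_{\rm en}(x),\qquad \Hm=-\epsi^2\Delta_x+\Vn+\He(x),\qquad H_0=\Hm+\Hf .
\]
For an operator-valued function $Y$ let $a^*(Y)=\int_\Lambda a^*(k)Y(k)\,\D k$ and $a(Y)=\int_\Lambda Y(k)^*a(k)\,\D k$. Then
\begin{equation}\label{split}
H=H_0+g\,a^*(J)+g^2A^{++}+g\,a(J)+g^2\sum_\nu q_\nu^2(2A_\nu^++A_\nu^-)\cdot A_\nu^- ,
\end{equation}
where $J(k)=-2\sum_\nu q_\nu\E^{-\I\alpha k\cdot z_\nu}G(k)\cdot p_\nu$ and $A^{++}=\sum_\nu q_\nu^2A_\nu^+\cdot A_\nu^+$. The electronic part of $J$ is denoted by $\Je$.

\subsection{Decay for fixed nuclei and for model atoms}

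The exponential decay of excited atoms and the cascade of emitted photons were described by Weisskopf and Wigner \cite{WeWi}. For fixed nuclei the excited levels of the Pauli-Fierz Hamiltonian become resonances, and their survival amplitudes decay almost exponentially \cite{BFS,HHH}. Resonances of a freely moving atom with finitely many internal states are constructed in \cite{BFFS}. Amour and Nourrigat \cite{AN1,AN2} derive Markov approximations for electrons in a fixed potential without the $A^2$ term. Their approximation of the populations in \cite{AN2} reaches the lifetime in the dipole approximation and with an infrared regularization.

The competition between slow motion and weak coupling has been studied for externally driven systems with finitely many levels. Davies and Spohn \cite{DaSp} treat the case where the two time scales agree. Joye and Merkli \cite{JoMe} analyze weaker, comparable and stronger coupling in a model with a single excitation. None of these works covers quantum nuclei, and for that case we know of no improvement of \cite{TW}.

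\subsection{Dynamical nuclei without coupling to the field}

Let $E_0(x)\le E_1(x)\le\dots$ be the min-max values of $\He(x)$. The energy surfaces are $V_i:=E_i+\Vn$, and $\Em:=\inf V_0$ is a lower bound for $\Hm$. We fix an energy $E\ge\Em$ and abbreviate $\one_E:=\one_{(-\infty,E]}(\Hm)$.\\[2mm]
{\bf Definition of isolated bands.} {\em The band $i$ is isolated if there is $b>0$ such that, for all $x$ with $V_i(x)<E+10b$, the number $E_i(x)$ is a simple eigenvalue of $\He(x)$ at distance at least $b$ from the rest of the spectrum.}\\[2mm]
The condition persists when $b$ is decreased, and we fix a small $b$ common to the bands under consideration. Let $\varphi_i(x)$ be a real normalized eigenfunction and $U_i:=\{V_i<E+7b\}$. We put $P_i(x)=|\varphi_i(x)\rangle\langle\varphi_i(x)|$ on $U_i$ and $P_i(x)=0$ elsewhere. In \cite{TW} the nuclei are smeared and the gap is required for all $x$. This is the special case in which $E$ is so large that $U_i=\R^{3l}$.

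Close to $P_i$ there are superadiabatic projections $P_i^\epsi$ that commute with $\Hm$ to any prescribed order in $\epsi$ at bounded energies, see \cite{PST}. Martinez and Sordoni \cite{MaSo} established this theory for point nuclei and a local gap. We give a short construction of the version that we need in Proposition~\ref{PropSuper}.

We call $\Psi=\psi\otimes\Omega$ an {\em initial state in band $j$} if
\[
\|\psi\|\le1,\qquad\psi=\one_E\psi,\qquad\|(1-P_j)\psi\|\le\epsi^{1/3},
\]
and write $\psi(s):=\E^{-\I s\Hm}\psi$. No localization of $\psi$ is assumed, and the molecule may dissociate.

\subsection{Dynamical nuclei with coupling to the field}

For isolated bands $i<j$ the rate of the transition $j\to i$, in units of $\alpha^3$, is
\[
\Gamma_{ij}(x):=\tfrac43\big(E_j(x)-E_i(x)\big)^3\,\Big|\Big\langle\varphi_i(x),\sum_\mu y_\mu\varphi_j(x)\Big\rangle\Big|^2
\]
on $U_j$, and we put $\Gamma_{ij}=0$ elsewhere. Theorem~2 of \cite{TW} reads as follows.\\[2mm]
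{\bf The golden rule of Teufel and Wachsmuth.} {\em Let the nuclei be smeared, the simple bands $i<j$ be isolated for all $x$, and $\Lambda>\sup(E_j-E_i)$. Let $\alpha=\epsi^\beta$ with $\frac56<\beta\le\frac43$. For $\psi\in{\rm Ran}P_j^\epsi$ of bounded energy and $t=\Or(\epsi^{-1})$,}
\begin{equation}\label{TWrule}
\|P_i^\epsi\E^{-\I tH}\psi\otimes\Omega\|^2=\alpha^3\int_0^t\langle\psi(s),\Gamma_{ij}\psi(s)\rangle\,\D s+o(\alpha^3\epsi^{-1}) .
\end{equation}
In \cite{TW} the formula is written with the Born-Oppenheimer approximation of $\psi(s)$, which differs from $\psi(s)$ by $\Or(\epsi)$ on this time scale \cite[Proposition~1]{TW}. Our results are informally the following. They hold for point nuclei and under the local gap condition.\\[2mm]
{\bf The golden rule below the lifetime} (Theorem~\ref{ThmRule}, Corollary~\ref{CorRule}). {\em Formula \eqref{TWrule} holds for all $\beta>\frac13$, with a power saving in the error. For every $\beta>0$ it holds with error $o(\alpha^3t)$ if $1\ll t\ll\alpha^{-3}$ and $\Lambda>E-\Em$.}\\[2mm]
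{\bf The decay law} (Theorem~\ref{ThmCascade}). {\em For every $\beta>0$ and $t=\Or(\alpha^{-3})$,
\[
P_j\,\E^{-\I tH}\Psi=\big(\E^{-\I t(\Hm+\alpha^3\Sigma_j(x))}\psi\big)\otimes\Omega+o(1)
\]
in norm, with an explicit complex potential satisfying $-2\im\Sigma_j=\sum_{i<j}\Gamma_{ij}$. The rest of the state is given by an explicit cascade with at most $j$ photons.}\\[2mm]
{\bf Surface hopping} (Theorem~\ref{ThmHop}). {\em For $\beta\le\frac13$ and $t=\Or(\alpha^{-3})$ the populations of the bands are those of classical nuclei that move on the surfaces $V_m$ and jump downwards with rates $\alpha^3\Gamma_{nm}(x)$. In particular the range $\beta>\frac13$ for \eqref{TWrule} is optimal.}\\[2mm]
The last two results assume that the bands $0,\dots,j$ are all isolated and that the cutoff exceeds the available energy, $\Lambda>E-\Em$. We do not treat degenerate bands or times beyond a fixed multiple of the lifetime, and we do not optimize the powers in the error terms.

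Let us describe the idea of the proof. Estimating the coupling by its norm controls perturbation theory only for $t\ll g^{-1}$, whereas the lifetime is $g^{-2}$. But emitted photons leave, so the annihilation part of the field at the position of a particle should be of order $g$ on average. We prove this for the full dynamics, and identify the leading term, by the pull-through formula. That formula is a standard tool \cite{BFS} and also underlies the Markov approximation in \cite{AN1}. The difficulty here is that the particles recoil and may be arbitrarily far apart, so that one fragment of the molecule can absorb the light of another. Proposition~\ref{PropLAP} provides a resolvent estimate that is uniform in all such situations. It uses only that the particles are slower than light.

Once absorption has been eliminated, the Schr\"odinger equation is triangular in the photon number and can be solved sector by sector. To evaluate its coefficients we shift the energy by $\I\delta$ into the complex plane, as is done in \cite{TW}, and then freeze the nuclei. Finally, $\E^{-\I\alpha k\cdot y_\mu}$ is not uniformly close to a constant for an unconfined molecule. Lemma~\ref{LemDipole} shows that the gap nevertheless enforces the dipole formula for the rates.

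\section{The main results}

This section contains the theorems and derives them from four propositions and some lemmas, which are proved in Sections~\ref{SecProps} and~\ref{SecLemmas}.

Throughout, $\alpha$ and $\epsi$ are sufficiently small. The constants $C<\infty$ and $c>0$ may change from line to line. They are independent of $\alpha$, $\epsi$, the time, the initial state and the auxiliary parameters $\lambda,\eta,\delta,\sigma$. We say that the cutoff is {\em large} if $\Lambda>E-\Em$, and then take $b$ so small that $\Lambda\ge E-\Em+10b$. The number $L$ is a fixed, sufficiently large constant.

Let $0\le\chi_n\le1$ be smooth, supported in $(\Em-nb,E+nb)$ and equal to one on $[\Em-(n-1)b,E+(n-1)b]$. We put
\[
\chi:=\chi_4(H_0),\qquad I:=[\Em-2b,E+2b],\qquad\zeta:=\lambda+\I\eta,\qquad R_0(\zeta):=(H_0-\zeta)^{-1}.
\]
Note that $\chi=\chi\,\chi_5(\Hm)$, and that $R_0(\zeta)(1-\chi)$ and $R_0(\zeta)(1-\chi_5(\Hm))$ are $\Or(1)$ for $\lambda\in I$. The projection onto the $n$-photon sector is $Q_n$, and $Q_{\le n}$, $Q_{>n}$ have the obvious meaning.

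\subsection{Born-Oppenheimer approximation with field}

No gap condition is needed in this subsection. Let $\Hi^s$ be the space with norm $\|w\|_s=\|(|H_0|+1)^{s/2}w\|$. Operators that refer to a single electron do not preserve antisymmetry. We let them act on the corresponding spaces without the Pauli principle, on which Lemma~\ref{LemDomain} and Proposition~\ref{PropLAP} hold as well, and do not distinguish these spaces in the notation.

\begin{lemma}\label{LemDomain}
The operators $p_\nu$ and $A_\nu^\pm$ are $\Or(1)$ in $\Li(\Hi^1,\Hi)$ and in $\Li(\Hi,\Hi^{-1})$. We have $H-H_0=\Or(g)$ in $\Li(\Hi^2,\Hi)$ and in $\Li(\Hi^1,\Hi^{-1})$, so $H$ is self-adjoint on $\Hi^2$. For $f\in C_0^\infty(\R)$ we have $f(H)-f(H_0)=\Or(g)$ in $\Li(\Hi,\Hi^2)$ and $[x,f(\Hm)]=\Or(\epsi)$.
\end{lemma}

We call a function of the form
\[
Y(k)=\sum_\nu\E^{-\I\alpha k\cdot z_\nu}\,G(k)\cdot Y_\nu(k),\qquad|k|\le L,
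\]
a {\em vertex} if the components of $Y_\nu$ are strongly $C^1$ with values in $\Li(\Hi,\Hi^{-1})$ and satisfy $\|Y_\nu(0)\|\le C$ and $\|\nabla_kY_\nu\|\le C\alpha$. Its size is $|Y|:=\alpha+\max_\nu\|Y_\nu(0)\|$. For example, $J$ and $\Je$ are vertices with $|J-\Je|\le C(\alpha+\epsi)$, and each component of $A_\nu^-$ is $a(Y)$ for a vertex $Y$.

\begin{proposition}\label{PropLAP}
Let $K=H$ or $K=H_0$, let $Y,Y'$ be vertices, $|\lambda|\le L$ and $0<\eta\le1$. For a fixed bounded function $\kappa$ supported in $[0,L]$ put
\[
M(\zeta):=\int\kappa(|k|)\,Y(k)^*(K+|k|-\zeta)^{-1}Y'(k)\,\D k .
\]
\begin{enumerate}
\item $\int_{|k|\le L}\|(K+|k|-\zeta)^{-1}Y(k)w\|^2\,\D k\le C|Y|^2\eta^{-1}\|w\|^2$.
\item $\|M(\zeta)\|\le C\log(2/\eta)$.
\item If $\kappa\in C^1([0,\infty))$, then $\|\partial_\zeta M(\zeta)\|\le C\eta^{-1}(\eta+\alpha)^{1/4}\log(2/\eta)$.
\end{enumerate}
\end{proposition}

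Integrating (iii), we find for $\kappa\in C^1$ and $\eta\le\delta\le1$ that
\begin{equation}\label{shift}
\|M(\zeta)-M(\lambda+\I\delta)\|\le C(\delta+\alpha)^{1/4}\log^2(2/\eta),\qquad\|M(\zeta)\|\le C\ \text{ if }\eta\ge\alpha^3 .
\end{equation}
Part (i) has a counterpart in time. Kato's smoothness theorem \cite[Theorem~XIII.25]{ReSi} states that if $\mathbb K$ is self-adjoint, $B$ is bounded and $|\im z|\,\|(\mathbb K-z)^{-1}B\|^2\le C_0$ for all non-real $z$, then
\begin{equation}\label{kato}
\int_\R\|B^*\E^{-\I s\mathbb K}f\|^2\,\D s\le2C_0\|f\|^2 .
\end{equation}
By (i) this applies, with $C_0=C|Y|^2$, to $\mathbb K=K+|k|$ on the square integrable $\Hi$-valued functions on $\{|k|\le\Lambda\}$ and to $Bw=\one(\mathbb K\le L-1)Y(\cdot)w$.

If $Y$ preserves the photon number, then $a^*(Y)Q_nw$ is $\sqrt{n+1}$ times the symmetrization of $Y(\cdot)Q_nw$, and symmetrization intertwines $H_0+|k|$ with $H_0$. Hence for $|\lambda|\le L$
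\begin{equation}\label{createR}
\|R_0(\zeta)a^*(Y)Q_nw\|^2\le(n+1)\int_\Lambda\|R_0(\zeta-|k|)Y(k)Q_nw\|^2\,\D k\le C_n|Y|^2\eta^{-1}\|w\|^2,
\end{equation}
with equality in the first step for $n=0$. The dual form of \eqref{kato} gives in the same way
\begin{equation}\label{createT}
\Big\|\chi\int\E^{\I sH_0}a^*(Y)Q_nw(s)\,\D s\Big\|^2\le C_n|Y|^2\int\|w(s)\|^2\,\D s .
\end{equation}
The final bounds also hold for $A^{++}$, which is $a^*(Y)$ for a vertex that adds one photon.

Now let $\Psi=\psi\otimes\Omega$ with $\psi=\one_E\psi$ and $\|\psi\|\le1$. We work with
\[
\Psi(s):=\E^{-\I sH}\chi_1(H)\Psi,\qquad u(\lambda):=\I\int_0^\infty\E^{\I\zeta s}\Psi(s)\,\D s=(H-\zeta)^{-1}\chi_1(H)\Psi .
\]
By Lemma~\ref{LemDomain}, $\Psi(s)-\E^{-\I sH}\Psi$ and $(1-\chi)\Psi(s)$ are $\Or(g)$ in $\Hi^2$ for all $s$. For functions of $\lambda$ we use the norm $\tn f^2:=\frac\eta\pi\int_\R\|f(\lambda)\|^2\D\lambda$. By Plancherel's theorem
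\begin{equation}\label{planch}
\tn u^2=2\eta\int_0^\infty\E^{-2\eta s}\|\Psi(s)\|^2\,\D s ,
\end{equation}
and likewise for any other Laplace transform. Let $\ell:=1$ if the cutoff is large and $\ell:=\log(2/\eta)$ otherwise.

\begin{proposition}\label{PropField}
Let $Y$ be a vertex and $\alpha^3\le\eta\le\frac12$. Then $\tn{a(Y)u}\le Cg\ell$, and for $\lambda\notin I$ we have $\|u\|+g^{-1}\|a(Y)u\|\le C(1+|\lambda|)^{-1}$. If the cutoff is large and $\eta\le\delta\le1$, then for $\lambda\in I$
\begin{equation}\label{source}
a(Y)u=-g\int_\Lambda Y(k)^*R_0(\lambda+\I\delta-|k|)J(k)\,\D k\;u+g\,u',
\end{equation}
where $\tn{\one_Iu'}\le C\big((\delta+\alpha)^{1/4}\log^2(2/\eta)+g\delta^{-2}\big)$.
\end{proposition}

Put $\mathcal A(s):=\sum_\nu\|A_\nu^-\Psi(s)\|$. The proposition and \eqref{planch} show that
\begin{equation}\label{Amean}
\eta\int_0^\infty\E^{-2\eta s}\mathcal A(s)^2\,\D s\le Cg^2\ell^2 .
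\end{equation}
The last two terms in \eqref{split}, applied to $\Psi(s)$, are $\Or(g\mathcal A(s))$ in $\Hi^{-1}$. Thus Duhamel's formula takes the form
\begin{equation}\label{duhamel}
\E^{\I sH_0}\Psi(s)\Big|_{t_1}^{t_2}=-\I\chi\int_{t_1}^{t_2}\E^{\I sH_0}\big(g\,a^*(J)+g^2A^{++}\big)\Psi(s)\,\D s+\Or\Big(g+g\int_{t_1}^{t_2}\mathcal A(s)\,\D s\Big).
\end{equation}
The derivative of $\|Q_{>n}\Psi(s)\|^2$ is $2\im\langle Q_{>n}\Psi(s),(g\,a^*(J)Q_n+g^2A^{++}Q_{\le n})\Psi(s)\rangle$. Moving one factor $A_\nu^+$ to the left we obtain
\begin{equation}\label{flux}
\big|\tfrac{\D}{\D s}\|Q_{>n}\Psi(s)\|^2\big|\le Cg\,\mathcal A(s)\,\big(\|Q_n\Psi(s)\|+g\big).
\end{equation}
It follows that the field can be treated to first order for times short compared with the lifetime.

\begin{corollary}\label{CorBorn}
Let $2\le t\le\alpha^{-3}$, $\eta=1/t$, $\tau:=g\sqrt t$ and
\[
\Phi(t):=-\I g\,\chi\int_0^t\E^{-\I(t-s)H_0}a^*(J)\,\psi(s)\otimes\Omega\,\D s .
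\]
Then $\|\Phi(t)\|\le C\tau$ and $\|\E^{-\I tH}\Psi-\psi(t)\otimes\Omega-\Phi(t)\|\le C(g+\tau^2\ell)$.
\end{corollary}

\begin{proof}
The first bound is \eqref{createT}. Put $\theta=g+\tau^2\ell$. By \eqref{Amean} the error term in \eqref{duhamel} is $\Or(\theta)$ on $[0,t]$. We apply $Q_0$, $Q_1$ and $Q_2$ to \eqref{duhamel} in turn and use \eqref{createT} and $\tau\le1$. For $s\le t$ this gives
\[
Q_0\Psi(s)=\psi(s)\otimes\Omega+\Or(\theta),\qquad Q_1\Psi(s)=\Phi(s)+\Or(\theta),
\]
and then $\|Q_2\Psi(s)\|\le C(\theta+\tau(\tau+\theta)+g\tau)\le C\theta$. Finally \eqref{flux} yields $\|Q_{>2}\Psi(t)\|^2\le C(g^2+\tau^2\ell\,\theta)\le C\theta^2$.
\end{proof}

\subsection{Superadiabatic subspaces}

Besides $P_i$ we use its continuous version $\tilde P_i:=\chi_7(V_i)P_i$.

\begin{proposition}\label{PropSuper}
Let $N\in\N$. For each isolated band $i$ there is a uniformly bounded self-adjoint operator $\Pi_i$ on the molecular Hilbert space such that
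\begin{align*}
[\Hm,\Pi_i]&=\Or(\epsi^N),&[x,\Pi_i]&=\Or(\epsi),\\
(\Pi_i-P_i)\one_{E+5b}&=\Or(\epsi),&(\tilde P_i-P_i)\one_{E+5b}&=\Or(\epsi),\\
(\Pi_i^2-\Pi_i)\one_{E+5b}&=\Or(\epsi^N),&\Pi_i\Pi_j&=\Or(\epsi^N)\quad\text{for }i\ne j .
\end{align*}
\end{proposition}

The order $N$ will always be chosen sufficiently large. The superadiabatic projection is $P_i^\epsi:=\one_{(1/2,\infty)}(\Pi_i)$. Since $|\one_{(1/2,\infty)}(s)-s|\le2|s^2-s|$, it satisfies $(P_i^\epsi-\Pi_i)\one_{E+5b}=\Or(\epsi^N)$. For an initial state in band $j$ we can commute $\Pi_j$ with $\E^{-\I s\Hm}$ and get
\begin{equation}\label{stay}
\|(1-P_j)\psi(s)\|+\|(1-\tilde P_j)\psi(s)\|\le C(\epsi^{1/3}+\epsi^Ns).
\end{equation}
The next lemma allows us to insert projections into the coupling.

\begin{lemma}\label{LemVertex}
Let the band $m$ be isolated and let $X$ be a molecular operator with $\|X\|+\|[x,X]\|\le C$. Then $X\Je P_m$, $XP_m\Je$ and the components of $XP_m\E^{-\I\alpha k\cdot z_\nu}G(k)$ are vertices of size $\Or(\alpha+\|X\|)$. They are $\Or(|G(k)|)$ in $\Li(\Hi)$.
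\end{lemma}

By Lemma~\ref{LemDomain} and Proposition~\ref{PropSuper} this applies in particular to
\begin{equation}\label{Xi}
X_i:=\chi_5(\Hm)(\Pi_i-P_i)=\Or(\epsi).
\end{equation}

\subsection{Spontaneous emission: rate of decay}

Let the band $m$ be isolated and let $\pp=\sum_\mu p_\mu$ be the total electronic momentum. If the cutoff is large, we define the complex level shift
\begin{equation}\label{Sigma}
\Sigma_m(x):=-\frac8{3\pi}\lim_{\delta\downarrow0}\int_0^\Lambda r\,\big\langle\pp\varphi_m,\Rel_m(r,\delta)\,\pp\varphi_m\big\rangle\,\D r,\qquad\Rel_m(r,\delta):=(\He-E_m+r-\I\delta)^{-1},
\end{equation}
on $U_m$, and $\Sigma_m=0$ elsewhere. Let $\Theta_m(x):=\one_{[E_m(x),\infty)}(\He(x))$. In the following, $(\Theta,\Gamma)$ denotes either $(\Theta_m,0)$, or $(P_i,\Gamma_{im})$ for an isolated band $i<m$ with $\Delta:=\sup_{U_m}(E_m-E_i)<\Lambda$. In the first case we put $\Delta=0$.

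The first of the next two lemmas freezes the nuclei and the second evaluates the resulting electronic expressions. We write $W^s$ for the electronic Sobolev spaces. For a function $X(x)$ with values in $\Li(\Hi_{\rm el})$, $\|X\|_{\rm Lip}$ is the sum of its supremum norm and its Lipschitz constant.

\begin{lemma}\label{LemFreeze}
Let $0\le r\le L$ and $0<\delta\le1$. As a function of $x$ with values in $\Li(W^{-1},W^1)$, $\Rel_m(r,\delta)$ is $\Or(\delta^{-1})$ with Lipschitz constant $\Or(\delta^{-2})$. In the same norm the eigenprojection and the reduced resolvent of $E_m$, and $1-\Theta_m$, are bounded and locally Lipschitz, uniformly on $\{V_m<E+9b\}$. If $X(x)=X(x)P_m(x)$ and $\lambda\in I$, then
\[
\big\|\big(R_0(\lambda+\I\delta-r)-\Rel_m(r,\delta)\big)Xw\big\|_1\le C\delta^{-3}\|X\|_{\rm Lip}\big(\epsi\|w\|+\|(H_0-\lambda)w\|\big).
\]
\end{lemma}

\begin{lemma}\label{LemDipole}
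Let $\kappa$ be bounded, supported in $[0,L]$ and equal to one near $[0,\Delta]$. Uniformly for $x\in U_m$,
\[
2\delta\int\kappa(|k|)\,\|\Rel_m(|k|,\delta)\,\Theta\Je(k)\varphi_m\|^2\,\D k=\Gamma+\Or(\alpha\delta^{-3}+\delta^{1/2}),
\]
and $\Gamma$ is bounded. If the cutoff is large, then $\Sigma_m$ exists, is bounded, and
\[
\int_\Lambda\big\langle\Je(k)\varphi_m,\Rel_m(|k|,\delta)\Je(k)\varphi_m\big\rangle\,\D k=-\Sigma_m+\Or(\alpha\delta^{-3}+\delta^{1/2}).
\]
If moreover all lower bands are isolated, then $-2\im\Sigma_m=\Gamma_m:=\sum_{i<m}\Gamma_{im}$.
\end{lemma}

\begin{proposition}\label{PropRate}
Fix $\gamma\ge1$. Let $\max\{\alpha,\epsi\}\le\sigma\le\frac12$, $\sigma^\gamma\le\eta\le\sigma$ and $\lambda\in I$. Put
\[
\delta:=\sigma^{1/14},\qquad[w]:=\|w\|+\sigma^{-1/2}\|(H_0-\lambda)w\|,\qquad F:=\int_\Lambda J(k)^*R_0(\lambda+\I\delta-|k|)J(k)\,\D k .
\]
\begin{enumerate}
\item $2\eta\int_\Lambda\|R_0(\zeta-|k|)\,\Theta\Je(k)\tilde P_mw\|^2\,\D k=\|\Gamma^{1/2}\tilde P_mw\|^2+\Or(\sigma^c[w]^2)$.
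\item If the cutoff is large, then $\eta\,\|R_0(\zeta)(F+\Sigma_m)\tilde P_mw\|\le C\sigma^c[w]$.
\end{enumerate}
\end{proposition}

Our first theorem concerns the probability that the electrons are in band $i$ and a photon is present. Its statement needs neither superadiabatic projections nor a relation between $\alpha$ and $\epsi$.

\begin{theorem}[\bf Golden rule below the lifetime]\label{ThmRule}
Let $i<j$ be isolated bands with $\Lambda>\sup_{U_j}(E_j-E_i)$, and fix $\gamma\ge1$. For all initial states $\Psi$ in band $j$ and all $2\le t\le\min\{\alpha^{-3},\epsi^{-\gamma}\}$,
\[
\Big|\,\|P_iQ_{>0}\,\E^{-\I tH}\Psi\|^2-\alpha^3\int_0^t\langle\psi(s),\Gamma_{ij}\psi(s)\rangle\,\D s\,\Big|\le C\alpha^3t\,\Big(\sigma^c+\ell^2\sqrt{\alpha^3t}\,\Big).
\]
Here $\sigma=\max\{\alpha,\epsi,t^{-1}\}$, and $\ell=1$ if $\Lambda>E-\Em$ and $\ell=\log(2t)$ otherwise.
\end{theorem}

\begin{proof}
By Corollary~\ref{CorBorn} and $g=\tau t^{-1/2}$ it suffices to show that
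\begin{equation}\label{PhiNorm}
\|P_i\Phi(t)\|^2=g^2\int_0^t\langle\psi(s),\Gamma_{ij}\psi(s)\rangle\,\D s+\Or(\sigma^c\tau^2).
\end{equation}
We first move $P_i$ inside the integral defining $\Phi$. By \eqref{createT} and \eqref{stay} we may replace $J$ by $\Je\tilde P_j$ with an error $\Or(\sigma^{1/3}\tau)$. Next we use $P_i\chi=\Pi_i\chi+\Or(\epsi)\chi$ and commute $\Pi_i$ through $\chi\E^{-\I(t-s)H_0}$, which costs $\Or(\epsi\tau+g\epsi^Nt^2)$. Then we write $\chi\Pi_i=\chi P_i+\chi X_i$. The vertex $X_i\Je\tilde P_j$ has size $\Or(\sigma)$, so it contributes $\Or(\sigma\tau)$ by \eqref{createT}. With $Y:=P_i\Je\tilde P_j$ we have shown
\[
P_i\Phi(t)=-\I g\,\E^{-\I tH_0}\,\Xi+\Or(\sigma^{1/3}\tau),\qquad\Xi:=\chi\int_0^t\E^{\I sH_0}a^*(Y)\,\psi(s)\otimes\Omega\,\D s .
\]
Now take $\eta=t^{-3}$. We write $\|\Xi\|^2$ as a double integral over $s,s'$ and insert the factor $\E^{-\eta|s-s'|}$, which changes it by $\Or(\eta t^3)=\Or(1)$. Fourier transformation gives
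\[
\|\Xi\|^2=\frac\eta\pi\int_\R\|\chi R_0(\zeta)a^*(Y)w(\lambda)\|^2\,\D\lambda+\Or(1),\qquad w(\lambda):=\int_0^t\E^{\I\lambda s}\psi(s)\otimes\Omega\,\D s .
\]
We have $\int\|w\|^2\D\lambda\le2\pi t$ and $\|(H_0-\lambda)w\|\le2$, hence $\int_I[w]^2\D\lambda\le Ct$. For $\lambda\notin I$ we have $\|w\|\le C(1+|\lambda|)^{-1}$. Moreover $\eta\|\chi R_0a^*(Y)Q_0\|^2\le C$, by \eqref{createR} for $|\lambda|\le L$ and trivially otherwise. So the complement of $I$ contributes $\Or(1)$.

On $I$ we may drop $\chi$ with an error $\Or(\eta^{1/2}t)$. The hypotheses on $t$ imply $\sigma^{9\gamma}\le\eta\le\sigma$, so Proposition~\ref{PropRate}(i) applies and yields
\[
\|\Xi\|^2=\frac1{2\pi}\int_\R\|\Gamma_{ij}^{1/2}\tilde P_jw\|^2\,\D\lambda+\Or(\sigma^ct)=\int_0^t\|\Gamma_{ij}^{1/2}\tilde P_j\psi(s)\|^2\,\D s+\Or(\sigma^ct).
\]
Together with \eqref{stay} this proves \eqref{PhiNorm}.
\end{proof}

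\begin{corollary}\label{CorRule}
Let $i,j,\Lambda$ be as in Theorem~\ref{ThmRule}, $\alpha=\epsi^\beta$ with $\beta>0$, and $\psi=P_j^\epsi\one_{E_*}\psi'$ with $\|\psi'\|\le1$ and a fixed $E_*<E$. If $N$ is large enough, the estimate of Theorem~\ref{ThmRule} holds for $2\le t\le\alpha^{-3}$ with $P_i^\epsi$ in place of $P_iQ_{>0}$. In particular, for every $\beta>\frac13$ there is $c(\beta)>0$ such that \eqref{TWrule} holds for $0\le t\le T/\epsi$ with error $\Or(\alpha^3\epsi^{-1+c(\beta)})$.
\end{corollary}

\begin{proof}
We have $\psi=\Pi_j\one_{E_*}\psi'+\Or(\epsi^N)$, and $\Pi_j$ commutes with $C_0^\infty$ functions of $\Hm$ up to $\Or(\epsi^N)$. So $\psi\otimes\Omega$ is within $\Or(\epsi^N)$ of an initial state in band $j$, and $P_i^\epsi\psi(t)=\Or(\epsi^Nt)$. Since $(P_i^\epsi-P_i)\Phi(t)=\Or(\epsi\tau)$, the first claim follows from Corollary~\ref{CorBorn} and \eqref{PhiNorm}. For $\beta>\frac13$ and $t\le T/\epsi$ we have $\alpha^3t\le T\epsi^{3\beta-1}$ and $t^{1-c}\le C\epsi^{c-1}$. For $t\le2$ both sides of \eqref{TWrule} are $\Or(\alpha^3)$.
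\end{proof}

\subsection{Spontaneous emission: the state up to the lifetime}

From now on the cutoff is large and the bands $0,\dots,j$ are isolated. Since $\im\Sigma_i\le0$, the operators $\E^{-\I t(H_0+\alpha^3\Sigma_i)}$ are contractions for $t\ge0$. We define, by downward recursion in $i$,
\begin{align*}
\Phi_j(t)&:=\E^{-\I t(H_0+\alpha^3\Sigma_j)}\Psi,\\
\Phi_i(t)&:=-\I\alpha^{3/2}\sum_{m=i+1}^j\int_0^t\E^{-\I(t-s)(H_0+\alpha^3\Sigma_i)}\,\chi\,a^*(P_i\Je P_m)\,\Phi_m(s)\,\D s .
\end{align*}
Thus $\Phi_i$ contains at most $j-i$ photons.

\begin{theorem}[\bf Decay law and cascade]\label{ThmCascade}
Let the bands $0,\dots,j$ be isolated, let $\Lambda>E-\Em$, and fix $\gamma,T\ge1$. If $\alpha\ge\epsi^\gamma$, then for all initial states $\Psi$ in band $j$ and all $0\le t\le T\alpha^{-3}$,
\[
\Big\|\E^{-\I tH}\Psi-\sum_{i=0}^j\Phi_i(t)\Big\|+\sum_{i=0}^j\big\|P_i\,\E^{-\I tH}\Psi-\Phi_i(t)\big\|\le C(\alpha+\epsi)^c .
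\]
\end{theorem}

\noindent Two remarks are in order.
\begin{enumerate}
\item For $\alpha=\epsi^\beta$ with $\beta>\frac13$ the theorem covers an unbounded number of nuclear periods. No assumption on the classical dynamics of the nuclei is made.
\item For the first excited band, $j=1$, conservation of the norm gives
\[
\|P_0\,\E^{-\I tH}\Psi\|^2=\alpha^3\int_0^t\langle\Phi_1(s),\Gamma_{01}\Phi_1(s)\rangle\,\D s+\Or\big((\alpha+\epsi)^c\big).
\]
This is \eqref{TWrule} with the damped evolution in place of $\psi(s)$.
\end{enumerate}

\begin{proof}
Let $\eta=g^2$, $\sigma=\max\{\alpha,\epsi\}$ and $R_0=R_0(\zeta)$. We use the notation of Proposition~\ref{PropRate}, which applies because $\sigma^{3\gamma}\le\eta\le\sigma$. Powers of $\log(2/\eta)$ can be absorbed into $\sigma^c$. We write $f\approx f'$ if $\tn{\one_I(f-f')}\le C\sigma^c$.

{\em Step 1: bounds on the cascade.} The $\Phi_i$ grow at most polynomially. Their Laplace transforms $u_i$ satisfy
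\begin{equation}\label{ui}
(1+g^2R_0\Sigma_i)u_i=f_i,\qquad f_j=R_0\Psi,\qquad f_i=-g\sum_{m>i}R_0\chi\,a^*(P_i\Je P_m)u_m\quad(i<j).
\end{equation}
The inverse of $1+g^2R_0\Sigma_i$ is $1-g^2(H_0+g^2\Sigma_i-\zeta)^{-1}\Sigma_i=\Or(1)$. With \eqref{createR} we find inductively, for all $\lambda\in\R$,
\[
\|u_i\|\le C\|R_0\Psi\|,\qquad\|(H_0-\lambda)u_i\|\le1+Cg\|R_0\Psi\| .
\]
Hence $\tn{\one_I[u_i]}\le C$, and the part of $u_i$ outside $I$ is $\Or(g)$ in the norm $\tn\cdot$. The same two statements hold for $u$, by Lemma~\ref{LemDomain} and Proposition~\ref{PropField}.

{\em Step 2: $u_i$ lies in band $i$.} For $\lambda\in I$ we have $[\Pi_i,R_0]=\Or(\epsi^N\eta^{-2})=\Or(1)$, and so with \eqref{Xi}
\[
[P_i,R_0]=R_0X_i-X_i^*R_0+\Or(1).
\]
Therefore $g^2[P_i,R_0]=\Or(\sigma)$. By Lemma~\ref{LemVertex} and \eqref{createR} also $g[P_i,R_0]a^*(\Je P_m)Q_{\le j}=\Or(\sigma)$. The latter bound gives $(1-P_i)f_i\approx0$ for $i<j$. For $i=j$ this follows from \eqref{stay} and \eqref{planch}. Since
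\[
(1+g^2R_0\Sigma_i)(1-P_i)u_i=(1-P_i)f_i+g^2[P_i,R_0]\Sigma_iu_i ,
\]
we conclude that $u_i\approx P_iu_i$. As $\|(1-\chi)w\|\le C\sigma^{1/2}[w]$ on $I$, Proposition~\ref{PropSuper} now yields
\begin{equation}\label{inband}
u_i\approx\chi u_i\approx P_iu_i\approx\tilde P_iu_i\approx\Pi_iu_i .
\end{equation}

{\em Step 3: a common equation.} We apply $R_0$ to $(H-\zeta)u=\chi_1(H)\Psi$ and insert \eqref{split}. On a fixed photon sector $g^2R_0A^{++}$ is $\Or(g)$ by \eqref{createR}. The last term in \eqref{split} contributes $\Or(g)$, because $\tn{A_\nu^-u}\le Cg$. By \eqref{source}, $gR_0a(J)u\approx-g^2R_0Fu$. Thus for each fixed $n$
\begin{equation}\label{common}
Q_nu\approx Q_n\big(R_0\Psi-gR_0a^*(J)u+g^2R_0Fu\big).
\end{equation}
The sum $v:=\sum_iu_i$ satisfies the same relation. Indeed, by \eqref{inband} and \eqref{createR},
\[
gR_0a^*(J)u_m\approx gR_0a^*(\Je\tilde P_m)u_m\approx g\sum_{i<m}R_0\chi\,a^*(P_i\Je P_m)u_m .
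\]
In the second step we used that $1=\Theta_m+\sum_{i<m}P_i$ on $U_m$, and that the term with $\Theta_m$ is negligible by \eqref{createR} and Proposition~\ref{PropRate}(i). Moreover $\|F\|\le C\log(2/\delta)$ by Proposition~\ref{PropLAP}(ii), so \eqref{inband} and Proposition~\ref{PropRate}(ii) give $g^2R_0Fu_m\approx-g^2R_0\Sigma_mu_m$. Summing \eqref{ui} over $i$ proves \eqref{common} for $v$.

{\em Step 4: stability.} The operator $F$ preserves the photon number and $\im F\ge0$. Hence
\[
(1-g^2R_0F)^{-1}=1+g^2(H_0-g^2F-\zeta)^{-1}F=\Or(\log(2/\delta)).
\]
By Step 3 we have $(1-g^2R_0F)Q_n(u-v)\approx-gR_0a^*(J)Q_{n-1}(u-v)$, where $Q_{-1}=0$. Induction and \eqref{createR} show that $Q_nu\approx Q_nv$ for $n\le j+1$. In particular $Q_{j+1}u\approx0$. We now integrate \eqref{flux} with $n=j+1$, with and without the weight $\E^{-2\eta s}$, and use \eqref{Amean} and the Cauchy-Schwarz inequality. This gives
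\begin{equation}\label{tail}
\tn{Q_{>j+1}u}^2+\sup_{t\le T/\eta}\|Q_{>j+1}\Psi(t)\|^2\le C\big(g+\tn{Q_{j+1}u}\big)\le C\sigma^c .
\end{equation}
So $u\approx v$, and by \eqref{inband}
\begin{equation}\label{ubands}
u\approx\sum_{m\le j}\tilde P_mu .
\end{equation}

{\em Step 5: from averages to fixed times.} Let $D(s)$ be any of the vectors
\[
Q_{\le j+1}\Psi(s)-\sum_i\Phi_i(s),\qquad(1-\Pi_i)\Phi_i(s),\qquad(1-\chi)\Phi_i(s).
\]
By \eqref{planch} we have shown that $\eta\int_0^{(T+1)/\eta}\|D(s)\|^2\D s\le C\sigma^{2c}$. On this time interval the $\Phi_i$ are bounded, as follows by downward induction from Duhamel's formula relative to $H_0$, \eqref{createT} and Gronwall's lemma. The same formula, together with \eqref{duhamel}, \eqref{createT} and \eqref{Amean}, shows that $\E^{\I sH_0}D(s)$ varies by at most $C(g+h^{1/2})$ on a subinterval of length $h/\eta$, for $h\le1$. Averaging over $[t,t+h/\eta]$ we get
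\[
\|D(t)\|\le C\big(\sigma^ch^{-1/2}+g+h^{1/2}\big).
\]
We choose $h=\sigma^c$. With \eqref{tail} this bounds the first term in the theorem. It also shows that $(1-P_i)\Phi_i(t)=\Or(\sigma^{c/2})$, which bounds the second term because the $P_i$ are mutually orthogonal.
\end{proof}

\subsection{Spontaneous emission: surface hopping}

If the lifetime is not longer than the nuclear time scale, the populations can be computed classically. Let $h_m(x,\xi)=\xi^2+V_m(x)$. Consider the Markov process which, in the state $(m,x,\xi)$, moves according to $\dot x=2\epsi\xi$, $\dot\xi=-\epsi\nabla V_m$ and jumps to $(n,x,\xi)$, $n<m$, with rate $\alpha^3\Gamma_{nm}(x)$. Its energy never increases, so it is well defined on $\{h_m<E+7b\}$. Fix a band $i$, and let $\mathcal P_m(t,x,\xi)$ be the probability that the process started at $(m,x,\xi)$ is in band $i$ at time $t$. With $\{h,\rho\}=\nabla_\xi h\cdot\nabla_x\rho-\nabla_xh\cdot\nabla_\xi\rho$ it solves
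\begin{equation}\label{backward}
\partial_t\mathcal P_m=\epsi\{h_m,\mathcal P_m\}+\alpha^3\sum_{n<m}\Gamma_{nm}(\mathcal P_n-\mathcal P_m),\qquad\mathcal P_m(0)=\delta_{mi}.
\end{equation}
For a symbol $\rho(x,\xi)$ let $\hat\rho$ be its $\epsi$-Weyl quantization in the nuclear variables. We cut off the integral kernel smoothly and symmetrically to a small fixed neighborhood of the diagonal, which changes $\hat\rho$ by $\Or(\epsi^\infty)$.

\begin{theorem}[\bf Populations]\label{ThmHop}
Let the bands $0,\dots,j$ be isolated, let $\Lambda>E-\Em$, and fix $T\ge1$ and $i\le j$. If $\epsi\le T\alpha^3$, then for all initial states $\Psi=\psi\otimes\Omega$ in band $j$ and all $0\le t\le T\alpha^{-3}$,
\[
\|P_i\,\E^{-\I tH}\Psi\|^2=\langle\psi,\hat\rho\,\psi\rangle+\Or(\alpha^c),\qquad\rho:=\chi_6(h_j)\,\mathcal P_j(t).
\]
\end{theorem}

The proof uses the following complement to Proposition~\ref{PropSuper}.

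\begin{lemma}\label{LemObs}
The functions $V_m$ and $\Gamma_{nm}$ belong to $C_{\rm b}^\infty(U_m)$. Let $\rho$ range over a bounded set of real symbols in $C_{\rm b}^\infty$ that vanish for $|\xi|\ge C$. Then $\|[\hat\rho,X]\|\le C\epsi\|X\|_{\rm Lip}$ for operator-valued functions $X(x)$, and the following holds.
\begin{enumerate}
\item If $\rho$ equals a constant $\rho_0$ on $\{h_m<E+5b\}$, then $\one_{E+4b}(\hat\rho-\rho_0)\tilde P_m=\Or(\epsi)$.
\item If $\rho$ is supported in $\{h_m\le E+6b\}$, there is a self-adjoint operator $O_m[\rho]=\hat\rho\tilde P_m+\Or(\epsi)$, linear in $\rho$, with $\I[\Hm,O_m[\rho]]=\epsi\,O_m[\{h_m,\rho\}]+\Or(\epsi^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ThmHop}]
We keep the notation of the previous proof, where now $\sigma=\alpha$ and $\epsi=\Or(g^2)$. Write $\langle B\rangle=\langle\Psi(s),B\Psi(s)\rangle$ and $\mu_m[\rho]=\operatorname{Re}\langle\hat\rho\tilde P_m\rangle$. By Lemma~\ref{LemObs}(i), up to $\Or(g)$ this number depends only on the restriction of $\rho$ to $\{h_m<E+5b\}$. Inside $\mu_m$ we therefore regard $\Gamma_{nm}$ as smoothly cut off outside that set. We claim that for $\rho$ supported in $\{h_n\le E+6b\}$
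\begin{equation}\label{balance}
\mu_n[\rho]\Big|_0^t=\int_0^t\Big(\epsi\,\mu_n[\{h_n,\rho\}]-g^2\mu_n[\Gamma_n\rho]+g^2\sum_{m=n+1}^j\mu_m[\Gamma_{nm}\rho]\Big)\D s+\Or(\sigma^c).
\end{equation}
With $B=\hat\rho\tilde P_n$, Lemma~\ref{LemObs}(ii) gives
\[
\tfrac{\D}{\D s}\langle O_n[\rho]\rangle=\epsi\,\mu_n[\{h_n,\rho\}]+2\im\langle B(H-H_0)\rangle+\Or(g^3).
\]
We insert \eqref{split}. The nuclear part of $J$ contributes $\Or(g^3)$. The terms quadratic in the field are bounded by $Cg^2\big(\mathcal A(s)+\sum_\nu\|A_\nu^-B^*\Psi(s)\|\big)$. By Lemma~\ref{LemVertex} and Proposition~\ref{PropField} their integral over $[0,t]$ is $\Or(g)$. What remains of the interaction term is
\begin{equation}\label{linear}
2g\im\big\langle B\,a(\Je)-a(B\Je)\big\rangle .
\end{equation}
Both $Y=\Je$ and $Y=B\Je$ are vertices. By \eqref{source}, \eqref{ubands}, Proposition~\ref{PropLAP}(ii) and Lemma~\ref{LemFreeze},
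\[
g^{-1}a(Y)u\approx-\sum_{m\le j}\int_\Lambda Y(k)^*\Rel_m(|k|,\delta)\Je(k)\tilde P_m\,\D k\;u .
\]
Outside $I$ both sides are $\Or(g\delta^{-1})$ in the norm $\tn\cdot$, and the operator on the right does not depend on $\lambda$. So by \eqref{planch} we may make the same replacement for $\Psi(s)$ in the time integral of \eqref{linear}. After commuting $\hat\rho$ to the right, this integral becomes
\[
2g^2\sum_{m\le j}\int_0^t\im\langle Z_m\hat\rho\rangle\,\D s+\Or(\sigma^c),\qquad Z_m:=\int_\Lambda[\Je(k)^*,\tilde P_n]\,\Rel_m(|k|,\delta)\Je(k)\tilde P_m\,\D k ,
\]
where $\|Z_m\|_{\rm Lip}\le C\delta^{-2}$.

The part $(1-P_m)Z_m$ averages out. To see this, put $Z'=(\He-E_m)^{-1}(1-P_m)Z_m$. The Lipschitz bounds of Lemma~\ref{LemFreeze} and of \eqref{hardy} below give
\[
[H_0,Z'\hat\rho]=(1-P_m)Z_m\hat\rho+\Or(\epsi\delta^{-2})
\]
as forms on $\Hi^1$. Here we use that $\Vn$ is Lipschitz on the support of the kernel of $\hat\rho$. Hence $\frac{\D}{\D s}\langle Z'\hat\rho\rangle=\I\langle(1-P_m)Z_m\hat\rho\rangle+\Or(g\delta^{-2})$, and this part contributes $\Or(g\delta^{-2})$.

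The part $P_mZ_m$ is a scalar function times $\tilde P_m$. By Lemma~\ref{LemDipole}, twice the imaginary part of this function is, up to $\Or(\sigma^c)$, equal to $\chi_7(V_n)\Gamma_{nm}$ for $m>n$, to $-\chi_7(V_n)\Gamma_n$ for $m=n$ and to zero for $m<n$. In the last two cases we use $0\le\tilde P_n\le\Theta_m$. As $\chi_7(V_n)\rho=\rho$, this proves \eqref{balance}.

Formula \eqref{balance} is linear in $\rho$ and uniform on bounded sets of symbols. Writing $\rho(s)=\rho(t)-\int_s^t\partial_s\rho$, we extend it to symbols with $\partial_s\rho=\Or(g^2)$ in $C_{\rm b}^\infty$, with the additional term $\mu_n[\partial_s\rho]$ in the integrand. We take $\rho_n(s)=\chi_6(h_n)\mathcal P_n(t-s)$. These symbols are bounded in $C_{\rm b}^\infty$, because \eqref{backward} is a triangular system of transport equations and $\epsi t\le T^2$, $g^2t\le T$. When we sum over $n\le j$, the integrands cancel up to $\Or(g^3)$ by \eqref{backward}. Hence $\sum_n\mu_n[\rho_n]$ has the same value at the times $t$ and $0$, up to $\Or(\sigma^c)$. By Lemma~\ref{LemObs}(i) and \eqref{stay} these two values are the two sides of the asserted formula.
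\end{proof}

We can now see that the range $\beta>\frac13$ in Corollary~\ref{CorRule} cannot be enlarged. Let $j=1$ and $i=0$, and take any point with $h_1(x_0,\xi_0)<E$ and $\Gamma_{01}(x_0)>0$. Let $\phi$ be a normalized, smooth and compactly supported wave packet of width $\epsi^{1/2}$ centered at $(x_0,\xi_0)$. Then $(\Hm-h_1(x_0,\xi_0))\phi\varphi_1=\Or(\epsi^{1/2})$, so $\psi=\one_E\phi\varphi_1$ defines an initial state in band $1$. Put $t=1/\epsi$ and $\mathcal I=\epsi\int_0^t\Gamma_{01}(x(s))\,\D s$, where $x(s)$ is the classical trajectory. This number is positive and independent of $\epsi$. Lemma~\ref{LemObs}(ii), applied to symbols transported by the flow, shows that the right hand side of \eqref{TWrule} is $\epsi^{3\beta-1}(\mathcal I+o(1))$. For $\beta<\frac13$ it tends to infinity. For $\beta=\frac13$ it tends to $\mathcal I$, while by Theorem~\ref{ThmHop} the left hand side tends to $1-\E^{-\mathcal I}$.

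\section{Proofs of the main propositions}\label{SecProps}

\subsection{Proof of Proposition~\ref{PropLAP}}

Put $K_\nu(k)=\E^{\I\alpha k\cdot z_\nu}K\E^{-\I\alpha k\cdot z_\nu}$. This is $K$ with $p_\nu$ shifted by $\alpha k$ or by $\epsi\alpha k$. So it is a quadratic polynomial in $k$, and on bounded sets $\nabla_kK_\nu=\Or(\alpha)$ in $\Li(\Hi^1,\Hi)$ and in $\Li(\Hi,\Hi^{-1})$. For $\omega\in S^2$ let
\[
S_\nu(r,\omega):=\big(K_\nu(r\omega)+r-\zeta\big)^{-1}.
\]
We move the photon energy $r$ into the complex plane, in the spirit of the complex translations of \cite{JaPi}. If $r=r_1-\I s$ with $s\ge0$ and $|r|\le2L$, then
\[
K_\nu(r\omega)+r-\zeta=\big(K_\nu(r_1\omega)+r_1-\lambda-\I(\eta+s)\big)+\Or(\alpha s)
\]
in $\Li(\Hi^1,\Hi^{-1})$. The bracket has an inverse of norm at most $C/(\eta+s)$ in $\Li(\Hi^{-1},\Hi^1)$. For small $\alpha$ a Neumann series shows that $S_\nu$ is analytic in the lower half disc and obeys the same bound there. On the semicircle $|4L^2-r^2|=4Ls$. Hence Cauchy's theorem gives
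\[
\Big|\int_{-2L}^{2L}(4L^2-r^2)\,\langle w,S_\nu(r,\omega)w\rangle\,\D r\Big|\le C\|w\|_{-1}^2 .
\]
For real $r$ we have $\im\langle w,S_\nu w\rangle=\eta\|S_\nu w\|^2=\eta\|S_\nu^*w\|^2$ and $\|S_\nu w\|_1\le C(\|w\|_{-1}+\|S_\nu w\|)$. Therefore
\begin{equation}\label{square}
\int_0^L\big(\|S_\nu(r,\omega)w\|_1^2+\|S_\nu(r,\omega)^*w\|_1^2\big)\,\D r\le C\eta^{-1}\|w\|_{-1}^2 .
\end{equation}
We write $Y_\nu(r\omega)=Y_\nu(0)+\int_0^r\omega\cdot\nabla Y_\nu(r'\omega)\,\D r'$. Minkowski's inequality and \eqref{square} give (i), and they show that the second term contributes only $\Or(\alpha\eta^{-1/2})$ to the norm. By the Cauchy-Schwarz inequality $\|\partial_\zeta M\|\le C/\eta$, and integration from $\lambda+\I$ to $\zeta$ gives (ii).

For (iii) we first simplify the vertices. Let $f\in C_0^\infty(\R)$ be real and equal to one on $[\inf\sigma(K),L+1]$. Replacing $Y,Y'$ by $f(K)Y,f(K)Y'$ changes $\partial_\zeta M$ by $\Or(1)$. The new coefficients $f(K_\nu(k))Y_\nu(k)$ are bounded in $\Li(\Hi)$, with derivative $\Or(\alpha)$ by the Helffer-Sj\"ostrand formula. Replacing them by their values at $k=0$ costs $\Or(\alpha/\eta)$, as we have just seen. It remains to estimate, for two particles $\nu$ and $\mu$,
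\[
\mathcal M:=\int_{S^2}\D\omega\,(1-\omega\otimes\omega)\int_0^Lr\kappa(r)\,\E^{\I r\omega\cdot d}S^2\,\D r,\qquad S:=S_\mu(r,\omega),\quad d:=\alpha(z_\nu-z_\mu).
\]
Note that $\E^{\I r\omega\cdot d}S_\mu=S_\nu\E^{\I r\omega\cdot d}$. So for a bounded function $f$, and for $B(r)$ bounded in $\Li(\Hi^1,\Hi)$, the estimate \eqref{square} gives for each $\omega$
\begin{equation}\label{radial}
\Big\|\int_0^Lf(r)\,\E^{\I r\omega\cdot d}SBS\,\D r\Big\|\le\frac C\eta,\qquad\Big\|\int_0^Lf(r)\,\E^{\I r\omega\cdot d}S\,\D r\Big\|\le C\log\frac2\eta .
\end{equation}
The second bound follows from the first by integration in $\eta$. We put $\theta=(\eta+\alpha)^{1/4}$ and $D=\theta/\eta$, and distinguish two regions. In the following all functions of $d$ stand to the left of the resolvents.

In the region $|d|\le D$ we use $S^2=-\partial_rS+S\,\Or(\alpha)\,S$ and integrate by parts in $r$. There are no boundary terms, since $r\kappa(r)$ vanishes at $0$ and at $L$. By \eqref{radial},
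\[
\eta\,\|\one(|d|\le D)\mathcal M\|\le C\alpha+C\eta(1+D)\log(2/\eta)\le C\theta\log(2/\eta).
\]

In the region $|d|>D$ let $n$ be the component of $d/|d|$ orthogonal to $\omega$. We insert
\[
1=\frac{\theta^2}{\theta^2+n^2}+\frac{n^2}{\theta^2+n^2}.
\]
The first function has norm $\Or(\theta)$ in $L^2(S^2,\D\omega)$, uniformly in $d$. Testing with a vector and using the Cauchy-Schwarz inequality in $\omega$ and \eqref{radial}, we see that it contributes $\Or(\theta/\eta)$. For the second function we write
\[
\frac{n^2}{\theta^2+n^2}\,\E^{\I r\omega\cdot d}=\frac1{\I r|d|}\,\frac n{\theta^2+n^2}\cdot\nabla_\omega\E^{\I r\omega\cdot d}
\]
and integrate by parts on the sphere. The vector field $n/(\theta^2+n^2)$ is $\Or(\theta^{-1})$, its derivative is $\Or(\theta^{-2})$, and the factor $1/r$ cancels against $r\kappa(r)$. Moreover $\nabla_\omega S^2=SBS$ with $B=\Or(\alpha/\eta)$. Thus by \eqref{radial}
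\[
\eta\,\|\one(|d|>D)\mathcal M\|\le C\Big(\theta+\frac1{D\theta^2}+\frac\alpha{D\theta\eta}\Big)=C\Big(\theta+\frac\eta{\theta^3}+\frac\alpha{\theta^2}\Big)\le C\theta .
\]
This proves (iii).\qed

\subsection{Proof of Proposition~\ref{PropField}}

For $|k|\le\Lambda$ the commutation relations give $a(k)H=(H+|k|)a(k)+g\tilde J(k)$. Here $\tilde J$ is $J$ with $p_\nu$ replaced by $p_\nu-gq_\nu(A_\nu^++A_\nu^-)$. It is a vertex, and it preserves antisymmetry. For non-real $z$ we get the pull-through formula
\begin{equation}\label{pull}
a(k)(H-z)^{-1}w=(H+|k|-z)^{-1}\big(a(k)w-g\tilde J(k)(H-z)^{-1}w\big).
\end{equation}
We first take $w=\Psi$, for which $a(k)w=0$, and insert \eqref{pull} into the Helffer-Sj\"ostrand formula. For smooth $f$ supported in a fixed interval this gives
\begin{equation}\label{cloud}
\|a(k)f(H)\Psi\|_1\le Cg\,\|f\|_{C^4}\,|G(k)| .
\end{equation}
The choice $f(s)=\chi_1(s)/(s-\zeta)$ proves the assertion for $\lambda\notin I$. These $\lambda$ contribute $\Or(g\eta^{1/2})$ to $\tn{a(Y)u}$.

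For $\lambda\in I$ we take $w=\chi_1(H)\Psi$ in \eqref{pull} and obtain
\[
a(Y)u=\int_\Lambda Y(k)^*(H+|k|-\zeta)^{-1}a(k)w\,\D k-g\,M(\zeta)u ,
\]
where $M$ is formed with $K=H$, $Y'=\tilde J$ and $\kappa=\one_{[0,\Lambda]}$. By \eqref{cloud} the function $a(\cdot)w$ has $L^2$-norm $\Or(g)$. We claim that the first term is then $\Or(g)$ in $L^2(I,\D\lambda)$. On the spectral subspace $H+|k|\le L-1$ this follows from \eqref{kato} and Plancherel's theorem, and on its complement the resolvent is bounded. So this term also contributes $\Or(g\eta^{1/2})$. Proposition~\ref{PropLAP}(ii) now gives $\tn{a(Y)u}\le Cg\log(2/\eta)$.

If the cutoff is large, we split $\one_{[0,\Lambda]}=\kappa_1+\kappa_2$ with $\kappa_1\in C^1$ and $\kappa_2$ supported in $[\Lambda-b,\Lambda]$. On the support of $\kappa_2$ and on antisymmetric vectors we have $H+|k|-\lambda\ge7b-Cg\ge b$. So the corresponding part of $M$ and its derivative are bounded there, and \eqref{shift} holds for all of $M$ on antisymmetric vectors. This removes the logarithm and allows us to replace $M(\zeta)$ by $M(\lambda+\I\delta)$. Finally, replacing $H$ by $H_0$ and $\tilde J$ by $J$ in $M(\lambda+\I\delta)$ costs $\Or(g\delta^{-2})$ by Lemma~\ref{LemDomain}.\qed

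\subsection{Proof of Proposition~\ref{PropSuper}}\label{SecSuper}

We intertwine $\Hm$ with a scalar operator, as in \cite{PST,MaSo}, and treat point nuclei by the change of variables of Hunziker \cite{Hu}. Write $\varphi=\varphi_i$ and $U=\{V_i<E+9b\}$. On $\{V_i<E+10b\}$ point nuclei keep a fixed positive distance from each other, because $E_i$ is bounded below. So $\Vn$ has bounded derivatives there, and $V_i$ is locally Lipschitz with a uniform constant by \eqref{hardy} below. In particular the gap condition holds in balls of a fixed radius around the points of $U$, and $U$ contains a uniform neighborhood of $\{V_i\le E+8b\}$.

{\em Regularity.} Let $x^0\in U$, and let $\vartheta\in C_0^\infty(\R^3)$ have small support with $\vartheta(0)=1$. For $x$ in a small ball around $x^0$ the map
\[
\Upsilon_x(y)=y+\sum_\nu(x_\nu-x_\nu^0)\,\vartheta(y-x_\nu^0)
\]
is a diffeomorphism of $\R^3$ which sends the position $x_\nu^0$ of each nucleus to $x_\nu$. Composition with $\Upsilon_x$ in all electronic variables, multiplied by the square root of the Jacobian, defines a unitary $\mathcal W_x$ on $\Hi_{\rm el}$. All $x$-derivatives of $|\Upsilon_x(y)-\Upsilon_x(y')|^{-1}$ are $\Or(|y-y'|^{-1})$. By Hardy's inequality $\mathcal W_x\He(x)\mathcal W_x^{-1}$ is therefore of class $C_{\rm b}^\infty$ with values in $\Li(W^2,W^0)$, uniformly in $x^0$. For smeared nuclei this holds with $\mathcal W_x=1$.

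Let $\mathcal E^s$ be the space of functions $\phi$ on the ball such that $\mathcal W_x\phi(x)$ is $C_{\rm b}^\infty$ with values in $W^s$. Riesz' formula shows that $E_i\in C_{\rm b}^\infty$, that $\varphi\in\mathcal E^2$ for a continuous choice of sign, and that the reduced resolvent maps $\mathcal E^0$ to $\mathcal E^2$. Since $\mathcal W_x\nabla_x\mathcal W_x^{-1}-\nabla_x$ is a first order operator in $y$ with smooth coefficients, $\nabla_x$ maps $\mathcal E^2$ to $\mathcal E^1$ and $\mathcal E^1$ to $\mathcal E^0$. Scalar products of elements of $\mathcal E^0$ are $C_{\rm b}^\infty$.

{\em Formal construction.} Let $p=-\I\epsi\nabla_x$. We look for formal series
\[
\U=\varphi+\sum_{n\ge1}\epsi^n\U_n,\qquad h^\epsi=p^2+V_i+\sum_{n\ge1}\epsi^nh^{(n)},\qquad\Hm\U=\U h^\epsi ,
\]
where $\U_n$ and $h^{(n)}$ are polynomials in $p$ with coefficients in $\mathcal E^2$ and $C_{\rm b}^\infty$ respectively. The operator $\U$ maps scalar functions to $\Hi_{\rm el}$-valued functions. For $\phi\in\mathcal E^2$, regarded as such an operator,
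\begin{equation}\label{Hphi}
\Hm\phi=(\He-E_i)\phi+\phi\,(p^2+V_i)-2\I\epsi(\nabla_x\phi)\cdot p-\epsi^2(\Delta_x\phi).
\end{equation}
Commuting $p$ with a scalar coefficient produces a factor $\epsi$. So at order $\epsi^n$ the equation reads $(\He-E_i)\U_n-\varphi h^{(n)}=\mathcal R_n$, where $\mathcal R_n$ is a polynomial in $p$ with coefficients in $\mathcal E^0$ that is determined by the lower orders. We solve it by $h^{(n)}=-\langle\varphi,\mathcal R_n\rangle$ and by applying the reduced resolvent to $\mathcal R_n$.

The series $\mathcal N=\U^*\U=1+\Or(\epsi)$ is scalar. Replacing $\U$ by $\U\mathcal N^{-1/2}$ and $h^\epsi$ by $\mathcal N^{1/2}h^\epsi\mathcal N^{-1/2}$, we achieve $\U^*\U=1$, and then $h^\epsi=\U^*\Hm\U$ is symmetric. The recursion does not refer to $\mathcal W_x$. Under $\varphi\to-\varphi$ it gives $\U\to-\U$ and $h^\epsi\to h^\epsi$. So $\U$ and $h^\epsi$ are defined on all of $U$, acting on sections of the flat line bundle with transition functions $\pm1$ determined by $\varphi$. Operators $\hat\rho$ with $\rho$ supported over $\{V_i\le E+8b\}$ act on these sections too, and obey the usual symbolic calculus, since their kernels are supported near the diagonal.

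{\em The operator $\Pi_i$.} We use the symbolic functional calculus \cite[Chapter~8]{DiSj}. It associates with $f\in C_0^\infty((-\infty,E+8b))$ a formal symbol
\[
f^\sharp=f(h_i)+\sum_{n\ge1}\epsi^n\sum_md_{nm}f^{(m)}(h_i),\qquad h_i=\xi^2+V_i .
\]
The inner sums are finite, and the $d_{nm}$ are universal polynomials in the coefficients of the symbol of $h^\epsi$ and their derivatives. The symbol $f^\sharp$ is real for real $f$. With respect to the Moyal product, $f\mapsto f^\sharp$ is multiplicative and turns multiplication by the variable into multiplication by $h^\epsi$. These identities are local, so they hold over $U$. Truncating all series at order $N$, we put
\[
\Pi[f]:=\U\,\widehat{f^\sharp}\,\U^*,\qquad\Pi_i:=\Pi[\chi_7].
\]
The symbols have bounded support in $\xi$. So these operators are uniformly bounded, map into the domain of $\Hm$ and have commutators $\Or(\epsi)$ with $x$. Moreover,
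\begin{equation}\label{calculus}
\Pi[f_1]\Pi[f_2]=\Pi[f_1f_2]+\Or(\epsi^N),\qquad\Hm\Pi[f]=\Pi[s\mapsto sf(s)]+\Or(\epsi^N).
\end{equation}
The second relation and its adjoint give $[\Hm,\Pi_i]=\Or(\epsi^N)$.

For $i<j$ the scalar formal series $X=\U_i^*\U_j$ satisfies $h_i^\epsi X=Xh_j^\epsi$ on $\{V_j<E+9b\}$. Its lowest nonvanishing coefficient would be annihilated by $E_i-E_j$. Hence $X=0$ and $\Pi_i\Pi_j=\Or(\epsi^N)$.

{\em Energy localization.} Suppose that $A(z)$ is analytic within distance $\frac34b$ of $[\Em,E_*]$, and that $(\Hm-z)A(z)=B+\Or(\epsi^n)$ there. We multiply by $\one_{E_*}(\Hm-z)^{-1}$ and integrate around the interval at distance $\frac12b$. This gives $\one_{E_*}B=\Or(\epsi^n)$. With $A(z)=\Pi[(\chi_7^2-\chi_7)/(\,\cdot-z)]$ and \eqref{calculus} we obtain $\one_{E+5b}(\Pi_i^2-\Pi_i)=\Or(\epsi^N)$.

Next let $\rho\in C_{\rm b}^\infty$ be supported over $\{V_i\le E+8b\}$. We take for $A(z)$ the quantization of $\rho/(h_i-z)$, placed between $\varphi$ and $\varphi^*$. By \eqref{Hphi},
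\begin{equation}\label{micro}
\one_{E_*}\,\varphi\hat\rho\varphi^*=\Or(\epsi)\qquad\text{if $\rho=0$ on $\{h_i<E_*+b\}$}.
\end{equation}
We use this with $E_*=E+5b$, for $\rho=\chi_8(V_i)-\chi_7(h_i)$ and for $\rho=\chi_8(V_i)-\chi_7(V_i)$. It shows that $\Pi_i$ and $\tilde P_i$ both agree with $\chi_8(V_i)|\varphi\rangle\langle\varphi|$ up to $\Or(\epsi)$ on the range of $\one_{E+5b}$. Since $\chi_7(V_i)\le\one_{U_i}\le\chi_8(V_i)$, so does $P_i$.\qed

\subsection{Proof of Proposition~\ref{PropRate}}

(i) Choose $C^1$ functions $0\le\kappa_-\le\one_{[0,\Lambda]}\le\kappa_+$ that are supported in $[0,L]$ and equal to one near $[0,\Delta]$. The integrand is nonnegative, so it suffices to prove the formula with $\kappa=\kappa_\pm$ in place of the sharp cutoff. By Lemma~\ref{LemVertex}, $Y=\Theta\Je\tilde P_m$ is a vertex. The left hand side is $2\im\langle w,M(\zeta)w\rangle$ with $K=H_0$ and $Y'=Y$. By \eqref{shift} it equals
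\[
2\delta\int\kappa(|k|)\,\|R_0(\lambda+\I\delta-|k|)Y(k)w\|^2\,\D k+\Or(\sigma^c\|w\|^2).
\]
We have $\|Y(k)\|_{\rm Lip}\le C|G(k)|$. So Lemma~\ref{LemFreeze} allows us to replace the resolvent by $\Rel_m(|k|,\delta)$, with an error $\Or(\delta^{-3}\sigma^{1/2}[w]^2)$. Now Lemma~\ref{LemDipole} gives the claim.

(ii) Dropping the nuclear part of $J$ changes $F$ by $\Or(\epsi/\delta)$. Then Lemma~\ref{LemFreeze} gives
\[
F\tilde P_mw=Xw+\Or(\delta^{-3}\sigma^{1/2}[w]),\qquad X:=\int_\Lambda\Je(k)^*\Rel_m(|k|,\delta)\Je(k)\tilde P_m\,\D k .
\]
By Lemma~\ref{LemDipole}, $P_mX=-\Sigma_m\tilde P_m+\Or(\sigma^c)$. The rest $X^\perp=(1-P_m)X$ satisfies $\|X^\perp\|\le C\delta^{-1}$ and $\|X^\perp\|_{\rm Lip}\le C\delta^{-2}$. For real $s$ the function $\eta/|s-\I\eta|$ is nondecreasing in $\eta$, and $\eta\le\delta^2$. Using Lemma~\ref{LemFreeze} with $r=0$ and $\delta^2$ in place of $\delta$, and then the gap, we get
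\[
\eta\|R_0(\zeta)X^\perp w\|\le\delta^2\|R_0(\lambda+\I\delta^2)X^\perp w\|\le C\delta^2\big(\delta^{-1}+\delta^{-8}\sigma^{1/2}\big)[w]\le C\delta\,[w].
\]
Since $\eta\|R_0(\zeta)\|\le1$, this proves (ii).\qed

\section{Proofs of Lemmas}\label{SecLemmas}

\subsection*{Proof of Lemma~\ref{LemDomain}}

Let $K_0=\sum_\nu p_\nu^2+\Hf$. For smeared nuclei $\Vn$ is nonnegative and superharmonic, so
\[
2\operatorname{Re}\langle K_0w,\Vn w\rangle\ge-\epsi^2\langle w,(\Delta_x\Vn)w\rangle\ge0 .
\]
Hence $\|K_0w\|^2+\|\Vn w\|^2\le\|(K_0+\Vn)w\|^2$. This extends to point nuclei by approximation and Hardy's inequality. The potentials $V_{\rm ee}$ and $V_{\rm en}$ are infinitesimally bounded relative to the electronic kinetic energy, uniformly in $x$. Therefore $\|K_0w\|\le C\|w\|_2$ and $\|K_0^{1/2}w\|\le C\|w\|_1$ uniformly in $\epsi$. The bounds on $A_\nu^\pm$ and on $H-H_0$ now follow from the standard estimates of $A_\nu^\pm$ by $(\Hf+1)^{1/2}$ and of their products by $\Hf+1$, see \cite[Lemma~1]{TW}. The last two claims follow from the Helffer-Sj\"ostrand formula \cite[Chapter~8]{DiSj}, the resolvent identity and $[x_\nu,\Hm]=2\I\epsi p_\nu$.\qed

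\subsection*{Proof of Lemma~\ref{LemVertex}}

Let $d(y)$ be the distance from $y\in\R^3$ to the nearest nucleus and $d_*=\max_\mu d(y_\mu)$. We first show by an argument of Agmon type that, uniformly on $U_m$,
\begin{equation}\label{agmon}
\|d_*\varphi_m\|+\|d_*\nabla_y\varphi_m\|\le C .
\end{equation}
By the HVZ theorem \cite[Section~XIII.5]{ReSi}, the bottom of the spectrum of the system with one electron removed belongs to the essential spectrum of $\He(x)$. So it is at least $E_m+b$. Let $\theta$ be smooth, zero on $[0,\frac12]$ and one on $[1,\infty)$. On $\{d_*\ge R\}$ the functions $\theta(d(y_\mu)/R)$, normalized so that their squares sum to one, have gradients $\Or(R^{-1})$. The $\mu$-th of them is symmetric in the other electrons, and on its support the nuclear attraction of electron $\mu$ is $\Or(R^{-1})$. We apply the IMS localization formula and drop the kinetic energy and the repulsion of that electron. For a fixed large $R$ we obtain
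\[
\langle\phi,(\He-E_m)\phi\rangle\ge\tfrac b2\|\phi\|^2\qquad\text{for antisymmetric $\phi$ supported in $\{d_*\ge R\}$}.
\]
For $f=\min\{(d_*-R)_+,n\}$ we have $\langle f\varphi_m,(\He-E_m)f\varphi_m\rangle=\|(\nabla f)\varphi_m\|^2\le1$. So $f\varphi_m$ is bounded in $W^0$, and then in $W^1$, uniformly in $n$. This proves \eqref{agmon}.

Let $\one_\nu$ be the characteristic functions of a partition of $\R^3$ according to the nearest nucleus $x_\nu$. Then
\[
\E^{-\I\alpha k\cdot y_\mu}=\sum_\nu\E^{-\I\alpha k\cdot x_\nu}\,\one_\nu(y_\mu)\,\E^{-\I\alpha k\cdot(y_\mu-x_\nu)} .
\]
We insert this into $\Je P_m$, $P_m\Je$ and $P_m\E^{-\I\alpha k\cdot y_\mu}G$, after moving $G\cdot p_\mu$ next to $P_m$, which is possible because $G(k)\perp k$. By \eqref{agmon} each of them takes the form $\sum_\nu\E^{-\I\alpha k\cdot x_\nu}G\cdot Y_\nu(k)$ with $Y_\nu=\Or(1)$ and $\nabla_kY_\nu=\Or(\alpha)$ in $\Li(\Hi)$. For a nuclear position in place of $y_\mu$ there is nothing to prove. Multiplication by $X$ from the left replaces $Y_\nu$ by $\E^{\I\alpha k\cdot x_\nu}X\E^{-\I\alpha k\cdot x_\nu}Y_\nu$. This has norm $\Or(\|X\|)$ and derivative $\Or(\alpha\|X\|+\alpha\|[x,X]\|)$.\qed

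\subsection*{Proof of Lemma~\ref{LemFreeze}}

From $\big||v|^{-1}-|v'|^{-1}\big|\le|v-v'|\,|v|^{-1}|v'|^{-1}$ and Hardy's inequality we get
\begin{equation}\label{hardy}
\|\He(x)-\He(x')\|_{\Li(W^1,W^{-1})}\le C|x-x'|
\end{equation}
for point nuclei, and by averaging for smeared ones. The min-max principle shows that $E_m$ is Lipschitz. The resolvent identity and Riesz' formula give the other Lipschitz bounds.

Let $X'=\Rel_m(r,\delta)X$, so that $\|X'\|_{\rm Lip}\le C\delta^{-2}\|X\|_{\rm Lip}$. This operator commutes with $\Vn$ and $\Hf$, and $X'\He=E_mX'$. Therefore, in $\Hi^{-1}$,
\[
(H_0+r-\lambda-\I\delta)X'w=Xw+X'(H_0-\lambda)w-\I\epsi\big(p\cdot(\nabla_xX')+(\nabla_xX')\cdot p\big)w,
\]
where $p=-\I\epsi\nabla_x$. We apply $R_0(\lambda+\I\delta-r)$, which is $\Or(\delta^{-1})$ in $\Li(\Hi^{-1},\Hi^1)$, and use $\|w\|_1\le C(\|w\|+\|(H_0-\lambda)w\|)$.\qed

\subsection*{Proof of Lemma~\ref{LemDipole}}

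Fix $x\in U_m$ and $|k|\le L$, and abbreviate $\varphi=\varphi_m$, $h=\He-E_m$, $q=\alpha k$ and $e=e(k)$. Let $V(y)$ be the nuclear potential felt by one electron. With $f_\mu=\E^{-\I q\cdot y_\mu}$ we introduce the Fourier components of the current and of the energy density,
\[
j_q=\sum_\mu f_\mu\,e\cdot p_\mu,\qquad h_q=\sum_\mu p_\mu\cdot f_\mu p_\mu+\mathcal V_q-c_q,\qquad\mathcal V_q=\sum_\mu f_\mu V(y_\mu)+\sum_{\mu<\mu'}\frac{f_\mu+f_{\mu'}}{2|y_\mu-y_{\mu'}|}.
\]
The constant $c_q$ is chosen such that $\langle\varphi,h_q\varphi\rangle=0$. Then $h_0=h$ and $h_q^*=h_{-q}$, and $h_q$ is uniformly bounded from $W^s$ to $W^{s-2}$ for $0\le s\le2$. Since $\varphi$ is real and $e\perp q$, integration by parts shows that $j_q\varphi\perp\varphi$. We claim that for $q',q''\in\{0,\pm q\}$
\begin{equation}\label{local}
[h,h_q]=\Or(|q|),\qquad[h_{q'},j_{q''}]=[h,j_{q'+q''}]+\Or(|q|)\qquad\text{in }\Li(W^2,W^{-2}).
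\end{equation}
In the first commutator the kinetic terms give a third order operator with coefficients $\Or(|q|)$. The other terms give the anticommutators of $-\I p_\mu$ with $\nabla_\mu\mathcal V_q-f_\mu\nabla_\mu\mathcal V_0$. As $|f_\mu-f_{\mu'}|\le|q|\,|y_\mu-y_{\mu'}|$, this function is bounded by $|q|$ times a sum of Coulomb potentials, and Hardy's inequality applies. In the same way both commutators in the second relation equal $\I\sum_\mu\E^{-\I(q'+q'')\cdot y_\mu}e\cdot\nabla V(y_\mu)+\Or(|q|)$. These computations are justified by first regularizing the Coulomb singularities.

Let $h^{-1}$ be the reduced resolvent. The first relation in \eqref{local} gives $h_q\varphi=h^{-1}[h,h_q]\varphi=\Or(|q|)$ in $W^0$. The second then gives $h_{q'}j_{q''}\varphi=hj_{q'+q''}\varphi+\Or(|q|)$ in $W^{-2}$. For the bounded operators $T_q=h^{-1}h_q$ this means that
\[
j_q\varphi=T_qj_0\varphi+\Or(|q|),\qquad j_0\varphi=T_{-q}j_q\varphi+\Or(|q|).
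\]
By \eqref{local} the commutator of $h_q$ with $R:=\Rel_m(|k|,\delta)$ is $\Or(|q|\delta^{-2})$ in $\Li(W^0)$. Its commutators with $h^{-1}$ and $\Theta$ are $\Or(|q|)$, because these operators are given by contour integrals at a fixed distance from the spectrum. In particular $T_q^*=T_{-q}+\Or(|q|)$. So for $\mathcal G=R$ or $\mathcal G=R^*\Theta R$ we have, with errors $\Or(|q|\delta^{-3})$ in each step,
\[
\langle j_q\varphi,\mathcal Gj_q\varphi\rangle\simeq\langle T_qj_0\varphi,\mathcal Gj_q\varphi\rangle\simeq\langle j_0\varphi,\mathcal GT_{-q}j_q\varphi\rangle\simeq\langle j_0\varphi,\mathcal Gj_0\varphi\rangle .
\]
Now $\Je(k)=-4\sqrt\pi\,|G(k)|\,j_q$, and the integral of $e\otimes e$ over directions and polarizations is $\frac{8\pi}3$. Hence for bounded $\kappa$ supported in $[0,L]$
\[
\int\kappa(|k|)\,\langle\Je\varphi,\mathcal G\Je\varphi\rangle\,\D k=\frac8{3\pi}\int_0^Lr\kappa(r)\,\langle\pp\varphi,\mathcal G\,\pp\varphi\rangle\,\D r+\Or(\alpha\delta^{-3}).
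\]
It remains to apply the spectral theorem. Uniformly for $s\ge-\Delta$,
\[
\int_0^L\frac{\delta\,r\kappa(r)}{(s+r)^2+\delta^2}\,\D r=\pi\max\{-s,0\}+\Or(\delta^{1/2}).
\]
For $\Theta=\Theta_m$ the main term vanishes. For $\Theta=P_i$ it yields the bounded function $\frac{16}3(E_m-E_i)|\langle\varphi_i,\pp\varphi_m\rangle|^2$. This is $\Gamma_{im}$, since $[\He,\sum_\mu y_\mu]=-2\I\pp$.

If the cutoff is large, then $h\ge-\Lambda+3b$ on $U_m$. The function
\[
\int_0^\Lambda\frac{r\,\D r}{z+r}=\Lambda-z\big(\log(z+\Lambda)-\log z\big)
\]
is bounded and uniformly H\"older continuous of order $\frac12$ on $\{\im z<0,\ \operatorname{Re}z\ge-\Lambda+b\}$. The imaginary part of its boundary value at $s$ is $\pi\max\{-s,0\}$. This proves the statements about \eqref{Sigma}.\qed

\subsection*{Proof of Lemma~\ref{LemObs}}

The smoothness of $V_m$, and of $\Gamma_{nm}=\frac{16}3(E_m-E_n)|\langle\varphi_n,\pp\varphi_m\rangle|^2$, follows from the regularity statements in Section~\ref{SecSuper}. The kernel of $\hat\rho$ is bounded by $C\epsi^{-3l}(1+|x-x'|/\epsi)^{-3l-2}$. So Schur's test gives the commutator estimate. It also shows that $\varphi_m(x)$ may be replaced by $\varphi_m(x')$ in the kernel of $\varphi_m\hat\rho\varphi_m^*$, with an error $\Or(\epsi)$.

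In the situation of (i) we thus have $(\hat\rho-\rho_0)\tilde P_m=\varphi_m\widehat{\rho_1}\varphi_m^*+\Or(\epsi)$ with $\rho_1=(\rho-\rho_0)\chi_7(V_m)$, and \eqref{micro} applies with $E_*=E+4b$. For (ii) we put $O_m[\rho]=\U\hat\rho\,\U^*$, with $\U$ constructed for the band $m$ and $N\ge2$. Since $\chi_7(V_m)=1$ on the support of $\rho$, this is $\hat\rho\tilde P_m+\Or(\epsi)$. Finally
\[
\I[\Hm,O_m[\rho]]=\U\,\I[h^\epsi,\hat\rho]\,\U^*+\Or(\epsi^2)=\epsi\,O_m[\{h_m,\rho\}]+\Or(\epsi^2)
\]
by the intertwining relation and the symbolic calculus.\qed

\end{document}
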